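\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\rk}{{\operatorname{rk}}}
\renewcommand{\k}{\mathbf{k}}

\title{Linear subspaces and the number of variables of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk and Wang showed that the linear subspaces of minimal codimension $r$ in a cubic
hypersurface meet in codimension $\le r^2+\frac{(r+1)^2}{4}+r$. We give a short proof, valid over any
field, which lowers the bound to $r^2+2r$. It consists of one induction, counting the variables of the
cubic. We also reprove their bound on quadratic generators, and give a separate estimate for
hypersurfaces of arbitrary degree.
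\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be any field, and let $f\in S=\k[x_1,\ldots,x_n]$ be a form of positive degree. For a subspace
$P\sub S_1$ of linear forms, we write $(P)$ for the ideal and $S(P)$ for the subalgebra that it generates.
The {\it slice rank} $\rk(f)$ is the least dimension of a subspace $P$ with $f\in (P)$. Set
$$\PP_f:=\{P\sub S_1 \ |\ f\in (P),\ \dim P=\rk(f)\},\qquad L_f:=\sum_{P\in\PP_f}P.$$
The members of $\PP_f$ cut out the largest linear subspaces of the hypersurface $f=0$, and these
subspaces meet in codimension $\dim L_f$.

For cubics of slice rank $r$, Kazhdan and Polishchuk \cite{KP} found a bound on $\dim L_f$ of order
$r^4$. Polishchuk and Wang \cite[Thm.\ A]{PW} brought it down to $r^2+\frac{(r+1)^2}{4}+r$. Our purpose
is to give a simpler proof of their theorem. The bound it produces is smaller than theirs by
$\frac{(r-1)^2}{4}$.

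\medskip

\noindent
{\bf Theorem A}. {\it Every cubic form $f$ of slice rank $r$ satisfies $\dim L_f\le r^2+2r$.}

\medskip

As in \cite{PW}, we say that $f$ {\it depends on $\le m$ variables} if it is a polynomial in at most $m$
linear forms. Theorem A follows quickly from the next statement, in which the bound is optimal for
every $r$.

\medskip

\noindent
{\bf Theorem B}. {\it Let $\PP$ be a nonempty family of subspaces of $S_1$, each of dimension $\le r$,
with $\bigcap_{P\in\PP}P=0$. Then every cubic form $f\in\bigcap_{P\in\PP}(P)$ depends on
$\le r^2+2r$ variables.}

\medskip

The reduction of Theorem A to a count of variables is due to \cite{KP}, and is used in \cite{PW} as well.
What we simplify is the count. In \cite{PW} one picks an irredundant subfamily $P_1,\ldots,P_s$ with zero
intersection and combines three results: an estimate for $\dim\sum P_i$, a flatness lemma placing the
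generators of $\bigcap (P_i)$ in $S(\sum P_i)$ (both from \cite[Sec.\ 3]{KP}), and a bound on the number
of quadratic generators of that ideal. We need none of the three. We do borrow from the proof of
\cite[Thm.\ 2.1]{PW} the idea of inducting modulo the intersection $K$ of a subfamily. The new point is to
apply it to the cubic itself rather than to generators of an ideal: the terms of $f$ that are lost modulo $K$
can be written down directly, and they involve few linear forms.

The whole proof of Theorem A is contained in Sections \ref{variables-sec} and \ref{A-sec}, and it relies on
no outside results. It does not determine the maximum $c(r)$ of $\dim L_f$ over cubics of slice rank $r$.
One knows that $c(r)\ge\binom{r+2}{2}$ by \cite[Prop.\ 3.3]{PW}, and case analysis gives $c(2)=6$
\cite{KP} and $c(3)\le 12$ \cite{PW}.

Section \ref{compl-sec} contains two complements that are not used for Theorem A. The first is a direct
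proof of the bound on quadratic generators \cite[Thm.\ B]{PW}. The second bounds $\dim L_f$ in terms of
$\rk(f)$ and $\deg f$ in every degree, as predicted in \cite[Conj.\ B]{KP}.

\section{Cubics in intersections of linear ideals}

\subsection{Bound on the number of variables}\label{variables-sec}

\begin{proof}[Proof of Theorem B]
We argue by induction on $r$. If some member of $\PP$ is zero, in particular if $r=0$, then $f=0$ and
there is nothing to prove. Otherwise, among the nonzero intersections of one or more members of $\PP$,
choose one of least dimension. Call it $K$, and let $a=\dim K$, so that $1\le a\le r$. Some $Q\in\PP$ does
not contain $K$, and then $K\cap Q=0$ by minimality.

We can therefore choose coordinates that include a basis $u_1,\ldots,u_a$ of $K$ and a basis
$v_1,\ldots,v_b$ of $Q$, where $b\le r$. Let $g$ be obtained from $f$ by setting $u_1=\ldots=u_a=0$.
Since $f\in(Q)$, each monomial of $f$ is divisible by some $v_j$. Hence
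\begin{equation}\label{split-eq}
f=g+\sum_{i=1}^a\sum_{j=1}^b u_iv_j\ell_{ij}
\end{equation}
for some linear forms $\ell_{ij}$.

Identify $S/(K)$ with the polynomial ring in the coordinates other than the $u_i$. The members
$P\in\PP$ that contain $K$ intersect exactly in $K$. So their images $P/K$ have zero intersection and
dimension $\le r-a$, and $g$ lies in each of the ideals $(P/K)$. By induction, $g$ depends on
$\le (r-a)^2+2(r-a)$ variables. Adding the forms $u_i$, $v_j$, $\ell_{ij}$ from \eqref{split-eq}, we see that $f$
depends on at most
$$(r-a)^2+2(r-a)+a+r+ar=r^2+2r-(a-1)(r-a)\le r^2+2r$$
variables.
\end{proof}

\subsection{Example}

The cubic
$$f=\sum_{i,j=1}^r u_iv_jz_{ij}$$
in $r^2+2r$ independent variables lies in $(u_1,\ldots,u_r)\cap(v_1,\ldots,v_r)$. Its partial derivatives are
nonzero and no two of them share a monomial, so they span a space of dimension $r^2+2r$. By the chain
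rule, the partial derivatives of a polynomial in $m$ linear forms span a space of dimension $\le m$. Thus the
bound in Theorem B is attained.

\section{Proof of Theorem A}\label{A-sec}

For any subspaces $P,W$ of linear forms one has
\begin{equation}\label{restr-eq}
(P)\cap S(W)\sub (P\cap W),
\end{equation}
because the injection $W/(P\cap W)\to S_1/P$ induces an injection of symmetric algebras.

Set $C=\bigcap_{P\in\PP_f}P$ and $c=\dim C$, and let $\ov{f}$ be the image of $f$ in the polynomial ring
$S/(C)$. The subspaces $P/C$, for $P\in\PP_f$, have dimension $r-c$ and zero intersection. By Theorem B,
we have $\ov{f}\in S(W/C)$ for a subspace $W\supset C$ with
$$\dim W\le c+(r-c)^2+2(r-c)\le r^2+2r.$$
Let $P\in\PP_f$. Applying \eqref{restr-eq} in $S/(C)$, we get $\ov{f}\in((P\cap W)/C)$, that is,
$f\in(P\cap W)$. Since $\dim P=\rk(f)$, this forces $P\sub W$. Therefore $L_f\sub W$. \qed

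\section{Complements}\label{compl-sec}

\subsection{Quadratic generators}

The second theorem of Polishchuk and Wang can be proved without induction.

\begin{prop}[{\cite[Thm.\ B]{PW}}]
Let $\PP$ be a nonempty family of subspaces of $S_1$ of dimension $\le r$, and let
$I=\bigcap_{P\in\PP}(P)$. Then $\dim I_2/(S_1\cdot I_1)\le r^2$.
\end{prop}

\begin{proof}
Passing to $S/(I_1)$, we can assume that $I_1=\bigcap_{P\in\PP}P$ is zero. Then the subspaces
$P^\perp$ span $\k^n$. Fix $P_0\in\PP$, and choose $P_1,\ldots,P_r\in\PP$ (repetitions allowed) and
vectors $e_i\in P_i^\perp$ that span $\k^n$ modulo $P_0^\perp$. The directional derivative
$\partial_{e_i}$ kills $P_i$, so it preserves the ideal $(P_i)$. We obtain a linear map
$$I_2\to P_1\oplus\ldots\oplus P_r,\qquad q\mapsto(\partial_{e_1}q,\ldots,\partial_{e_r}q),$$
and it suffices to check that it is injective. If $q$ is in the kernel then, since $q(e_i)=0$,
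$$q(x+te_i)=q(x)+t\,(\partial_{e_i}q)(x)+t^2q(e_i)=q(x)$$
for every $i$. As $q$ also restricts to zero on $P_0^\perp$, we get $q=0$.
\end{proof}

\subsection{Forms of arbitrary degree}

For cubics the following estimate is weaker than Theorem A. The first step of its proof extends
\cite[Lemma 4.2]{PW}. The second follows the general position and triangularity arguments used by
Lov\'asz \cite{L} and Frankl \cite{F} for Bollob\'as-type inequalities.

\begin{prop}
Every nonzero form $f$ of degree $d\ge 1$ and slice rank $r$ satisfies
$$\dim L_f\le r\binom{r+d-1}{r}.$$
\end{prop}

\begin{proof}
We can assume that $r<n$. Write $L_f=P_1+\ldots+P_m$, where $P_i\in\PP_f$ and no $P_i$ is contained
in the sum of the preceding ones. It is enough to show that $m\le\binom{r+d-1}{r}$.

First, for each $i$ we find a form $g_i$ of degree $d-1$ such that
\begin{equation}\label{triang-eq}
g_i\in(P_j)\ \text{ for } j<i,\qquad g_i\notin(P_i).
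\end{equation}
Put $W=P_1+\ldots+P_{i-1}$, and expand $f=\sum_\alpha z^\alpha f_\alpha$, where the $z^\alpha$ are
the monomials in a basis of a complement to $W$, and $f_\alpha\in S(W)$ has degree $d-|\alpha|$.
For $j<i$ we have $P_j\sub W$, so every $f_\alpha$ lies in $(P_j)$. Suppose that $f_\alpha\in(P_i)$ for
all $\alpha\ne0$. Then $f_0\in(P_i)$ as well, and \eqref{restr-eq} gives $f\in(P_i\cap W)$. This is
impossible, since $\dim (P_i\cap W)<r$. So $f_\alpha\notin(P_i)$ for some $\alpha\neq 0$. As $(P_i)$ is
prime, we can take $g_i=\ell^{|\alpha|-1}f_\alpha$ for any linear form $\ell\notin P_i$.

Now let $U_i\sub\ov{\k}^n$ be the zero set of $P_i$ over an algebraic closure of $\k$. It has
codimension $r$, and $g_i|_{U_i}\neq0$. Consider the $(r+1)$-dimensional subspaces $E\sub\ov{\k}^n$
for which $E\cap U_i$ is a line on which $g_i$ is not identically zero. They form an open subset of the
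Grassmannian. This subset is nonempty, since it contains the sum of such a line and a complement to
$U_i$. The Grassmannian is irreducible, so a single $E$ works for all $i$. Let $p_i$ span $E\cap U_i$.
The matrix $(g_i(p_j))$ has nonzero diagonal entries, and it is triangular by \eqref{triang-eq}. Hence
$g_1|_E,\ldots,g_m|_E$ are linearly independent forms of degree $d-1$ in $r+1$ variables, which gives
$m\le\binom{r+d-1}{r}$.
\end{proof}

\begin{thebibliography}{PW}

\bibitem[F]{F} P.~Frankl, {\it An extremal problem for two families of sets},
European J. Combin. 3 (1982), 125--127.

\bibitem[KP]{KP} D.~Kazhdan, A.~Polishchuk, {\it Linear subspaces of minimal codimension in
hypersurfaces}, Math. Res. Lett. 30 (2023), no.~1, 143--166; arXiv:2107.08080.

\bibitem[L]{L} L.~Lov\'asz, {\it Flats in matroids and geometric graphs}, in: Combinatorial Surveys
(Proc. Sixth British Combinatorial Conf.), Academic Press, London, 1977, 45--86.

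\bibitem[PW]{PW} A.~Polishchuk, C.~Wang, {\it Linear subspaces in cubic hypersurfaces},
arXiv:2206.09121.

\end{thebibliography}

\end{document}
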